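# Dendrites with a prescribed endpoint set, from one formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Roth proved that every totally disconnected compact metric space $X$ is isometric to the endpoint set of a dendrite. We write down such a dendrite as an explicit subset of $C(X)$ and verify it from the definitions in about a page. The proof uses no hyperspaces, no theorem about dendrites and no extension theorem. We also give short proofs of Roth's two dynamical theorems. The second is strengthened: there is a DC3 chaotic dendrite map without any Li–Yorke pair.

## 1. Known results and what is new

A *dendrite* is a compact, connected, locally connected metric space containing no simple closed curve. Its *endpoint set* $E(Y)$ consists of the points $y$ for which $Y\setminus\{y\}$ is connected. The main theorem of Roth [10] is the following.

**Theorem A.** *Every totally disconnected compact metric space is isometric to the endpoint set of a dendrite.*

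Roth combines it with Theorem B to obtain Theorem C, which answers a question of Z. Roth [11]. The chaos notions are recalled in Section 4.

**Theorem B.** *Let $Y$ be a dendrite with $E(Y)$ closed. Every continuous $f:E(Y)\to E(Y)$ extends to a continuous $F:Y\to Y$ under which each point of $Y\setminus E(Y)$ is eventually fixed.*

**Theorem C.** *Some dendrite map is DC3 chaotic but not Li–Yorke chaotic.*

### Previous proofs of Theorem A

I know of two routes.

1. Roth [10] decomposes $X$ into chain-connected cells, proves that they form a compact subset of the hyperspace, and analyses their parent–child relation. He glues in an arc for each parent–child pair and defines a metric by four formulas. He then checks the triangle inequality, compactness and connectedness, classifies the points by cases, and applies a characterization of dendrites.

2. One can realize $X$ *topologically* as the endpoint set of a subdendrite of the Gehman dendrite ([6]; see the remark ending Section 3 of [10]). One can then correct the metric by Hausdorff's theorem, which says that a compatible metric on a closed subset of a metrizable space extends to a compatible metric on the whole space ([3]; see [12] for a short proof). I have not seen this deduction in print, but it is immediate. It is short only because both the dendrite and the metric are supplied by citations.

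The later constructions of Oprocha and Tomaszewski [9] prescribe the endpoint dynamics up to conjugacy, rather than isometry.

### What is new

We obtain the dendrite and its metric together, as the image of the map
$$
p:X\times[0,1]\to C(X),\qquad p(x,t)(z)=\min_{y\in X}\big(d(z,y)+\max\{t,u(x,y)\}\big),
$$
where $u\ge d$ is an ultrametric. The image lies in a normed space, so there is no metric to construct or extend. It is compact because $p$ is continuous. Isolated points and branch points need no separate treatment. Beyond elementary metric topology, we use only the standard fact that a totally disconnected compact metric space has finite clopen partitions of arbitrarily small mesh.

The ingredients are classical: the tree of an ultrametric space (see Hughes [4]), the Lipschitz envelope formula (see McShane [7]), and the Kuratowski embedding $x\mapsto d(x,\cdot)$. The new observation is that taking Lipschitz envelopes changes the distance between the ends of the tree from $u$ to $d$, and identifies no two points of the tree.

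Section 2 is the entire proof of Theorem A. Section 3 proves Theorem B without the structure theory of [1] or the exhaustion by free arcs used in [10]. Section 4 replaces Roth's skew product by a direct product, and also gives the example without Li–Yorke pairs.

## 2. Proof of Theorem A

Let $(X,d)$ be compact and totally disconnected. If $X$ has at most one point, take $Y=X$. Otherwise rescale so that $\operatorname{diam}X=1$.

**An ultrametric.** For $n\ge0$ choose a finite partition $\mathcal P_n$ of $X$ into clopen sets of diameter at most $2^{-n}$, with $\mathcal P_0=\{X\}$. Put $u(x,x)=0$. For $x\ne y$ put $u(x,y)=2^{1-n}$, where $\mathcal P_n$ is the first partition separating $x$ from $y$. Then
$$
d\le u\le1,\qquad u(x,z)\le\max\{u(x,y),u(y,z)\}.
$$
The pieces of the partitions are open, so $u$ induces the same topology as $d$. Write $B(x,b)=\{x':u(x,x')<b\}$.

**The formula.** Give $C(X)$ the supremum norm. For $x\in X$ and $t\in[0,1]$ define the 1-Lipschitz function
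$$
p(x,t)(z)=\min_{y\in X}\big(d(z,y)+\max\{t,u(x,y)\}\big),
$$
and let $Y=p(X\times[0,1])\subset C(X)$. We need three properties:
$$
\|p(x,s)-p(x',t)\|\le|s-t|+u(x,x'), \tag{1}
$$
$$
\|p(x,0)-p(x',0)\|=d(x,x'), \tag{2}
$$
$$
p(x,s)=p(x',t)\iff s=t\ge u(x,x'). \tag{3}
$$

Property (1) holds because the expressions being minimized differ by at most $|s-t|+u(x,x')$.

For (2), the inequality $u\ge d$ gives $d(z,y)+u(x,y)\ge d(z,x)$, with equality at $y=x$. So $p(x,0)=d(\cdot,x)$, and (2) follows.

For (3), if $u(x,x')\le t$, then $\max\{t,u(x,y)\}=\max\{t,u(x',y)\}$ for every $y$, so $p(x,t)=p(x',t)$. Conversely, suppose $p(x,s)=p(x',t)$. The least value of $p(x,s)$ is $s$, attained at $z=x$. Hence $s=t$ and $p(x,t)(x')=t$. The minimizing $y$ in this last equality must be $x'$, and so $u(x,x')\le t$.

By (2), it remains to show that $Y$ is a dendrite with $E(Y)=p(X\times\{0\})$.

**$Y$ is compact and connected.** By (1), $p$ is continuous. So $Y$ is compact, and $p:X\times[0,1]\to Y$ is a quotient map. The arcs $p(\{x\}\times[0,1])$ cover $Y$, and all contain the point $r=p(x,1)$, which is independent of $x$ by (3).

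**$Y$ is locally connected.** Let $J=(a,b)\cap[0,1]$ be nonempty, and put
$$
W=p\big(B(x,b)\times J\big).
$$
By (3) and the ultrametric inequality, $p^{-1}(W)=B(x,b)\times J$. So $W$ is open.

If $x',x''\in B(x,b)$, then $u(x',x'')<b$, so $J$ contains some $s\ge u(x',x'')$. Thus the connected sets $p(\{x'\}\times J)$, $x'\in B(x,b)$, meet pairwise. Their union $W$ is therefore connected, and has diameter at most $2(b-a)$ by (1). Taking $(a,b)=(t-\varepsilon,t+\varepsilon)$ gives arbitrarily small connected neighbourhoods of $p(x,t)$.

**$Y\setminus\{p(x,t)\}$ is connected exactly when $t=0$.** For $t=0$ this set is the union of $p(\{x\}\times(0,1])$ and the arcs $p(\{x'\}\times[0,1])$ with $x'\ne x$. All of these are connected and contain $r$.

For $t>0$ put
$$
V(x,t)=p\big(B(x,t)\times[0,t)\big).
$$
This is one of the open sets $W$. By (3), adding the single point $p(x,t)$ turns it into $p(B(x,t)\times[0,t])$, which is compact because ultrametric balls are clopen. Hence $V(x,t)$ is clopen in $Y\setminus\{p(x,t)\}$. It contains $p(x,0)$ and omits $p(x',0)$ for $x'\notin B(x,t)$. Such an $x'$ exists, since two points at distance $1$ cannot both lie in $B(x,t)$.

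**$Y$ contains no simple closed curve.** Take distinct points $p(x,s)$ and $p(x',s')$ with $s\le s'$. By (3) we can choose $t$ with
$$
s<t<\max\{s',u(x,x')\}.
$$
Neither point equals $p(x,t)$, and $V(x,t)$ contains the first but not the second. So any two points of $Y$ are separated by a third. This is impossible for two points of a simple closed curve, since such a curve stays connected when a point is removed. ∎

## 3. Proof of Theorem B

We give an arbitrary dendrite with closed endpoint set coordinates (endpoint, height), as in Section 2. The extension applies $f$ to the first coordinate and raises the second. Inducing a tree map from a modulus of continuity on the ends is an idea found in Martínez-Pérez and Morón [13].

We use two textbook facts, valid in every dendrite [8, Chapters 6, 8 and 10].

* **(D1)** Any two points $a,b$ are joined by a unique arc $[a,b]$, where $[a,a]=\{a\}$. In particular $[a,c]\subset[a,b]\cup[b,c]$. The diameter of $[a,b]$ tends to $0$ uniformly as the distance from $a$ to $b$ tends to $0$.
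* **(D2)** No interior point of an arc is an endpoint of the dendrite. Every arc $[a,b]$ lies in an arc $[a,e]$ with $e$ an endpoint.

Assume that $Y$ has more than one point, write $E=E(Y)$, and fix $r\in Y\setminus E$. We prove slightly more than stated: *$F(r)=r$, and every point of $Y\setminus E$ is eventually mapped to $r$.*

**Coordinates.** Let $(a_n)$ be dense in $Y$, and let $\operatorname{dist}$ denote the least distance between two compact sets. Put
$$
h(y)=\operatorname{dist}(E,[r,y])\cdot\sum_{n\ge1}2^{-n}\operatorname{dist}(a_n,[r,y]).
$$
Replacing $y$ by $y'$ changes each distance by at most $\operatorname{diam}[y,y']$, so $h$ is continuous.

Let $y$ move along an arc from $r$ to $e\in E$. The first factor is nonincreasing. It vanishes only at $y=e$, by (D2) and because $E$ is closed. The second factor is strictly decreasing: if $y'$ lies beyond $y$, then some $a_n$ is closer to $y'$ than to $[r,y]$. After dividing by $h(r)$, we may therefore assume that $h$ maps each arc $[r,e]$ homeomorphically onto $[0,1]$, with $h(r)=1$ and $h(e)=0$.

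Let $q(e,t)$ be the point of $[r,e]$ at which $h=t$. The map $q:E\times[0,1]\to Y$ is onto by (D2). If $(e_n,t_n)\to(e,t)$, then $q(e_n,t_n)\in[r,e]\cup[e,e_n]$. So every limit point of this sequence lies on $[r,e]$ and has height $t$. Thus $q$ is continuous, and by compactness it is a quotient map.

(For the dendrite of Section 2 this step is unnecessary: take $q=p$ and $h(y)=\min y$.)

**Claim.** *For each $s\in(0,1]$ there is $\delta(s)>0$ such that, whenever $t\le\delta(s)$ and $s\le s'\le1$,*
$$
q(e,t)=q(e',t)\implies q(f(e),s')=q(f(e'),s').
$$

Indeed, if $t$ is small and $q(e,t)=q(e',t)$, then $e=q(e,0)$ and $e'=q(e',0)$ are close, by uniform continuity of $q$. By (D1) and uniform continuity of $f$ and $h$, a small enough $\delta(s)$ therefore forces $h<s$ on $[f(e'),f(e)]$. The point $q(f(e),s')$ lies in $[r,f(e')]\cup[f(e'),f(e)]$ and has height $s'\ge s$. So it lies on $[r,f(e')]$, which proves the claim.

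**The extension.** Choose $1=t_0>t_1>\cdots\to0$ with $t_{n+1}\le\delta(t_n)$. Define $\omega:[0,1]\to[0,1]$ by
$$
\omega(0)=0,\qquad \omega(t_{n+2})=t_n\quad(n\ge0),\qquad \omega=1\text{ on }[t_2,1],
$$
and linear interpolation. It is continuous and nondecreasing. Set
$$
F(q(e,t))=q(f(e),\omega(t)).
$$

This is well defined. The point $q(e,t)$ determines $t$. Independence of $e$ is trivial for $t=0$ and for $t\ge t_1$. For $t\in[t_{n+2},t_{n+1}]$ it follows from the claim, since $t\le\delta(t_n)$ and $\omega(t)\ge t_n$.

The map $F$ extends $f$, fixes $r$, and is continuous because $q$ is a quotient map. If $t>0$, then $t\ge t_{2n}$ for some $n$. Hence $\omega^n(t)=1$ and $F^n(q(e,t))=r$. ∎

## 4. Proof of Theorem C, and a strengthening

Let $f$ be a continuous self-map of a compact metric space. For two points $x,y$ put $d_i=d(f^i(x),f^i(y))$.

* They form a *Li–Yorke pair* if $\liminf d_i=0<\limsup d_i$.
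* They form a *DC3 pair* if, for every $s$ in some nondegenerate interval, the set $\{i:d_i<s\}$ has no density, that is, its lower and upper densities differ.

The map is *Li–Yorke chaotic*, respectively *DC3 chaotic*, if there is an uncountable set in which any two distinct points form such a pair.

**Lemma.** *Let $g$ be a continuous self-map of a totally disconnected compact metric space $Z$. Suppose that $\{i:g^i(z)\in U\}$ has no density, for some $z\in Z$ and some clopen $U\subset Z$. Then there is a DC3 chaotic dendrite map $F$ such that:*

1. *if $Z$ is countable, then $F$ is not Li–Yorke chaotic;*
2. *if $g$ has no Li–Yorke pair, then neither does $F$.*

*Proof.* Let $K\subset[0,1]$ be the Cantor set. Let $c=1$ on $U$ and $c=2$ on $Z\setminus U$. On $X=K\times Z$ take $f=\mathrm{id}\times g$ and the metric
$$
d\big((a,v),(b,w)\big)=\max\big\{|a-b|,\ |a\,c(v)-b\,c(w)|,\ d_Z(v,w)\big\}.
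$$
It induces the product topology because $c$ is continuous.

For $a\ne b$, the orbits of $(a,z)$ and $(b,z)$ are at distance $|a-b|\,c(g^i(z))$ at time $i$. If $|a-b|<s<2|a-b|$, this distance is less than $s$ exactly when $g^i(z)\in U$. So any two distinct points of $K\times\{z\}$ form a DC3 pair.

Identify $X$ isometrically with $E(Y)$ by Theorem A, and extend $f$ to $F$ as in Section 3. Then $F$ is DC3 chaotic. Every point outside $X$ lands on the fixed point $r$, which has positive distance from the invariant set $X$. So both points of a Li–Yorke pair lie in $X$. Since the $K$-coordinate never changes, they have the form $(a,v),(a,w)$, where $v,w$ is a Li–Yorke pair of $g$. Both assertions follow. ∎

**Proof of Theorem C.** Let $z\in\{\pm1\}^{\mathbb N_0}$ consist of alternating runs of $+1$ and $-1$, of lengths $1,2,4,8,\dots$. Let $Z$ be its orbit closure under the shift $\sigma$. A point of $Z$ outside the orbit of $z$ has at most one sign change, so $Z$ is countable. The mean of the first $2^k-1$ terms of $z$ is
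$$
\frac{1-(-2)^k}{3(2^k-1)},
$$
which does not converge. Apply part 1 of the lemma with $U=\{x:x_0=1\}$. ∎

Roth's example has Li–Yorke pairs, as he notes. DC3 chaotic systems without Li–Yorke pairs are known on other spaces [2], but I have not found the following statement in the literature.

**Theorem D.** *There is a DC3 chaotic dendrite map with no Li–Yorke pair.*

*Proof.* We use a generalized Morse sequence in the sense of Keane [5]. Let $A_0$ be the one-letter word $+1$. Let $A_{k+1}$ be $A_k$ followed by $2^{k+2}-1$ copies of $-A_k$. Write $N_k$ for the length of $A_k$, and let $z\in\{\pm1\}^{\mathbb N_0}$ be the limit of these words. The mean $m_k$ of $A_k$ satisfies
$$
m_{k+1}=-(1-2^{-k-1})\,m_k.
$$
So the means alternate in sign and stay bounded away from $0$. Hence $\{i:z_i=1\}$ has no density.

On $G=\prod_k\mathbb Z/N_k\mathbb Z$, let $\tau$ add $1$ to every coordinate. It is an isometry for the usual product metric. Let $Z$ be the orbit closure of $(0,z)$ under $g=\tau\times\sigma$, and let $U=\{(\gamma,x)\in Z:x_0=1\}$. By the lemma, it suffices to show that $g$ has no Li–Yorke pair in $Z$.

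For $(\gamma,x)\in Z$, $i\ge1$ and $k\ge0$, we have
$$
x_{i-1}x_i=z_{j-1}z_j\quad\text{whenever } j:=(\gamma_k+i)\bmod N_k\text{ is nonzero}. \tag{4}
$$
This holds along the orbit of $(0,z)$, because $z$ is a concatenation of the words $\pm A_k$. It passes to the closure because it involves only finitely many coordinates.

Since $\tau$ is an isometry, a Li–Yorke pair would have the form $(\gamma,x),(\gamma,y)$. Since $N_k\to\infty$, at most one $i\ge1$ satisfies $\gamma_k+i\equiv0\pmod{N_k}$ for all $k$. For every other $i$, (4) gives $x_{i-1}x_i=y_{i-1}y_i$. So either $x_i=y_i$ for all large $i$, or $x_i=-y_i$ for all large $i$. In the first case the distance between the two orbits tends to $0$. In the second it stays bounded away from $0$. Neither case gives a Li–Yorke pair. ∎
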